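\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\divv}{\mathrm{div}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\og}{\overline g}
\newcommand{\oN}{\overline N}
\newcommand{\onu}{\overline\nu}
\newcommand{\on}{\overline\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\oL}{\overline{\mathcal L}}

\begin{document}
\title[Heintze-Karcher inequalities for all contact angles]{Heintze-Karcher type inequalities for capillary hypersurfaces with arbitrary contact angle in the hyperbolic space}
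\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two Heintze-Karcher type inequalities for hypersurfaces with boundary in the hyperbolic space, with no restriction on the contact angle. In the first one, the boundary term is given by the torsion function of the wetted region. It strengthens the inequalities of Chen and Pyo for acute angles, and it stays valid for obtuse and for variable angles. We derive it from an inequality for arbitrary supporting hypersurfaces in sub-static manifolds. The second one involves a shifted mean curvature and holds on both sides of every non-compact umbilical support. Equality occurs exactly for totally umbilical hypersurfaces. As an application, we obtain an Alexandrov type theorem for all contact angles and all values of the mean curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(\mathbb H^{n+1},\og)$, $n\geq2$, denote the hyperbolic space. We mostly work in the half-space model
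\begin{equation*}
\left(\mathbb R^{n+1}_+,\ \og=x_{n+1}^{-2}\,\delta\right),
\end{equation*}
where $\delta=\langle\cdot,\cdot\rangle$ is the Euclidean metric, with standard basis $E_1,\dots,E_{n+1}$.

Throughout the paper, $\Omega$ is a connected, relatively compact open set whose boundary is the union of two smooth compact embedded hypersurfaces $\Sigma$ and $T$, with $\Sigma\cap T=\partial\Sigma=\partial T\neq\emptyset$. They meet at an interior angle $\theta\in(0,\pi)$, the \textit{contact angle}, which may vary along $\partial\Sigma$. We assume that $\Sigma$ is connected and that each component of $T$ has nonempty boundary. We call $T$ the \textit{wetted region}. If $T$ lies in a hypersurface $S$ and $\theta$ is constant, then $\Sigma$ is a \textit{capillary hypersurface} supported on $S$. We write $\nu$ and $\oN$ for the outward unit normals of $\Sigma$ and $T$, and $\onu$ for the outward unit conormal of $\partial T$ in $T$. The mean curvatures $H$ of $\Sigma$ and $H^T$ of $T$ are normalized, that is, they are averages of principal curvatures.

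The inequality $\int_{\partial\Omega}H^{-1}dA\geq(n+1)|\Omega|$ for closed mean convex hypersurfaces goes back to Heintze and Karcher \cite{HK} and to Ros \cite{Ros}. Weighted versions, which apply in $\mathbb H^{n+1}$, are due to Brendle \cite{Brendle}, Qiu and Xia \cite{QX}, and Li and Xia \cite{LX}. The free boundary case $\theta=\frac\pi2$ was treated in \cite{Pyo,WX19,GX}. Jia, Xia and Zhang \cite{JXZ} handled acute angles in the Euclidean space, and Chen and Pyo \cite{CP} did so in $\mathbb H^{n+1}$.

Let $S$ be totally umbilical, with principal curvature $\lambda$ with respect to $\oN$. We say that a function $V$ is \textit{adapted} to $S$ if
\begin{equation*}
\on^2V=V\og\quad\text{in }\mathbb H^{n+1},\qquad V_{\oN}=\lambda V\quad\text{on }S.
\end{equation*}
Three examples are considered in \cite{CP}. The first is a totally geodesic hyperplane with $V=V_0=\cosh r$, where $r$ is the distance from a point of $S$. The second is the convex side of a horosphere or of an equidistant hypersurface, with $V=1/x_{n+1}$. The third is a geodesic sphere, with $V$ the hyperbolic sine of the signed distance from a hyperplane through its center, and with $\Omega$ in the half ball where $V>0$. The results of \cite{CP} for these examples can be stated together as follows (see Section \ref{secangle}).

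\begin{thmA}[\cite{CP}]
In each of these three cases, let $\Sigma$ be a capillary hypersurface with $\theta\in(0,\frac\pi2]$ and $H>0$. Then
\begin{equation}\label{CPineq}
\int_\Sigma\frac VHdA\geq(n+1)\int_\Omega Vd\Omega+\frac{n\cos\theta\left(\int_TVdA_T\right)^2}{\sin\theta\int_{\partial\Sigma}Vds-n\lambda\cos\theta\int_TVdA_T},
\end{equation}
with equality if and only if $\Sigma$ is totally umbilical.
\end{thmA}

Guimar\~aes \cite[Theorem D]{Gui} recently extended \eqref{CPineq} to sub-static manifolds, again for a constant acute angle. These proofs rely on a mixed boundary value problem, whose solution is not regular enough when $\theta>\frac\pi2$.

A different inequality, valid for all $\theta\in(0,\pi)$, was found by Jia, Wang, Xia and Zhang \cite{JWXZ} in the Euclidean half-space. Wang and Xia \cite{WX24} obtained an analogue in a part of the Euclidean half ball by means of a Randers metric. With a Randers metric, Hu, Wei, Xia and Zhou \cite{HWXZ} proved that
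\begin{equation}\label{HWXZineq}
\int_\Sigma\frac{V_0-\cos\theta\,\og(Y,\nu)}{H}dA\geq(n+1)\int_\Omega V_0d\Omega
\end{equation}
when $S\subset\mathbb H^{n+1}$ is totally geodesic. Here $Y$ is the Killing field of translations along the normal geodesic through the base point. For horospheres and equidistant hypersurfaces we know of no sharp inequality at obtuse angles.

Our first result removes the angle restriction from Theorem A in all three cases, and it also improves the boundary term. The \textit{torsion function} of a wetted region $T\subset S$ is the solution $u$ of
\begin{equation}\label{torsion}
\Delta u-n(1-\lambda^2)u=1\quad\text{in }T,\qquad u=0\quad\text{on }\partial T.
\end{equation}

\begin{thm}\label{main}
Let $T$ lie in a totally umbilical hypersurface $S\subset\mathbb H^{n+1}$ with $\lambda\geq0$, and let $V$ be adapted to $S$ and positive on $\overline\Omega$. Let $\theta:\partial\Sigma\to(0,\pi)$ be arbitrary, and suppose that $H>0$ on $\Sigma$. Put
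\begin{equation*}
I=\int_TVdA_T,\qquad J=\int_{\partial\Sigma}V\cot\theta\;u_{\onu}^2\,ds,
\end{equation*}
where $u$ is the torsion function of $T$. Then $I-n\lambda J>0$ and
\begin{equation}\label{mainineq}
\int_\Sigma\frac VHdA\geq(n+1)\int_\Omega Vd\Omega+\frac{nIJ}{I-n\lambda J}.
\end{equation}
Equality holds if and only if $\Sigma$ is totally umbilical.
\end{thm}

\begin{rem}
Green's formula gives $\int_{\partial\Sigma}Vu_{\onu}\,ds=I$. So, for constant $\theta$ and $m=I/\int_{\partial\Sigma}Vds$,
\begin{equation*}
J=\cot\theta\left(\frac{I^2}{\int_{\partial\Sigma}Vds}+\int_{\partial\Sigma}V(u_{\onu}-m)^2ds\right).
\end{equation*}
The last term of \eqref{mainineq} is increasing in $J$, and dropping the second summand of $J$ turns \eqref{mainineq} into \eqref{CPineq}. Hence, for $\theta<\frac\pi2$, Theorem \ref{main} is strictly stronger than Theorem A unless $u_{\onu}$ is constant. On a horosphere, by Serrin's theorem \cite{Serrin}, the only connected exceptions $T$ are round balls. For $\theta>\frac\pi2$ the second summand cannot be dropped; see Section \ref{secexample}.
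\end{rem}

Theorem \ref{main} is a special case of an inequality which requires nothing of the support. Let $\Omega$ be as above, now in a Riemannian manifold $(\overline M^{n+1},\og)$, and let $V\in C^\infty(\overline\Omega)$ be positive. The triple $(\Omega,\og,V)$ is \textit{sub-static} if
\begin{equation*}
\cQ:=(\overline\Delta V)\og-\on^2V+V\Ric\geq0.
\end{equation*}
On $T$, with induced metric $g$ and second fundamental form $h^T$, we set
\begin{equation*}
\cL u=\Delta u-\frac{\Delta V}Vu,\qquad\cD u=\nabla u-\frac{\nabla V}Vu,\qquad\cB=h^T-\frac{V_{\oN}}Vg.
\end{equation*}
For $\psi\in L^2(T)$, let $u_\psi$ solve $\cL u_\psi=1+nH^T\psi$ in $T$ with $u_\psi=0$ on $\partial T$, and define
\begin{equation*}
\cE(\psi)=\int_{\partial\Sigma}V\cot\theta\,(u_\psi)_{\onu}^2\,ds+\int_TV\left(\cB(\cD u_\psi,\cD u_\psi)-nH^T\psi^2\right)dA_T.
\end{equation*}
This functional depends only on $\theta$ and on data along $T$. Let $T_-=\{H^T<0\}\subset T$, and extend functions in $L^2(T_-)$ by zero.

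\begin{thm}\label{general}
Let $(\Omega,\og,V)$ be sub-static, let $\theta:\partial\Sigma\to(0,\pi)$ be arbitrary, and suppose that $H>0$ on $\Sigma$. Then, for every $\psi\in L^2(T)$,
\begin{equation}\label{genineq}
\int_\Sigma\frac VHdA\geq(n+1)\int_\Omega Vd\Omega+n\inf_{\chi\in L^2(T_-)}\cE(\psi+\chi).
\end{equation}
If $H^T\geq0$, the last term is simply $n\cE(\psi)$. If equality holds for some $\psi$, then $\Sigma$ is totally umbilical. The converse is true when $\overline M=\mathbb H^{n+1}$, $\on^2V=V\og$ and $H^T\geq0$.
\end{thm}

When $T_-\neq\emptyset$, the infimum in \eqref{genineq} may be $-\infty$. It is finite in the next corollary, whose special case with $\psi=1$ and constant $\theta$ is the inequality of Guimar\~aes.

\begin{cor}\label{coracute}
In Theorem \ref{general}, assume in addition that $\cB\geq0$ and $\theta<\frac\pi2$ everywhere. Let $\psi\in C^\infty(T)$ satisfy $\divv(V^2\nabla\psi)=0$ and $\int_TV\psi\,dA_T\neq0$. Then
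$K(\psi):=\int_{\partial\Sigma}V\tan\theta\,\psi^2ds-n\int_TVH^T\psi^2dA_T$ is positive, and
\begin{equation*}
\int_\Sigma\frac VHdA\geq(n+1)\int_\Omega Vd\Omega+\frac n{K(\psi)}\left(\int_TV\psi\,dA_T\right)^2.
\end{equation*}
\end{cor}

For obtuse angles, Theorem \ref{main} alone does not classify capillary hypersurfaces of constant mean curvature (CMC). For this we prove a second inequality. Let $e$ be a Euclidean unit vector with $\langle e,E_{n+1}\rangle=\cos\phi$, $\phi\in[0,\pi]$, and put
\begin{equation*}
\xi(x)=\langle x-E_{n+1},e\rangle,\qquad L_\phi=\{\xi=0\}\cap\mathbb R^{n+1}_+,\qquad B_\phi=\{\xi>0\}\cap\mathbb R^{n+1}_+.
\end{equation*}
Then $L_\phi$ is totally umbilical with $\lambda=\cos\phi$, and $1/x_{n+1}$ is adapted to it. It is a horosphere if $\phi\in\{0,\pi\}$, totally geodesic if $\phi=\frac\pi2$, and equidistant otherwise. Each side of each complete non-compact umbilical hypersurface is congruent to some $B_\phi$, and the concave sides correspond to $\phi>\frac\pi2$. We say that $\Sigma$ is a \textit{capillary hypersurface in $B_\phi$} if $\Omega\subset B_\phi$, $T\subset L_\phi$, $\Sigma\cap L_\phi=\partial\Sigma$ and $\theta$ is constant.

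Let $\nu_\delta$ be the outward Euclidean unit normal of $\Sigma$, and let $d$ be the Euclidean distance from $\partial T$. For $v\in\mathbb R^{n+1}$ we define the pyramid
\begin{equation*}
P_v=\{y+s(v-\cos\theta\,e):\ y\in T,\ 0<s\sin\theta<d(y)\}
\end{equation*}
and the set
\begin{equation*}
\Omega_v=\begin{cases}
\Omega\cup P_v,&\text{if }\langle v,e\rangle<\cos\theta,\\
\Omega,&\text{if }\langle v,e\rangle=\cos\theta,\\
\Omega\setminus P_v,&\text{if }\langle v,e\rangle>\cos\theta.
\end{cases}
\end{equation*}

\begin{thm}\label{shifted}
Let $\phi\in[0,\pi]$ and $V=1/x_{n+1}$, and let $\Sigma$ be a capillary hypersurface in $B_\phi$ with contact angle $\theta\in(0,\pi)$. Let $|v|<1$, and suppose that $H+v_{n+1}>0$ on $\Sigma$. Then $\Omega_v\subset\mathbb R^{n+1}_+$ and
\begin{equation}\label{shiftineq}
\int_\Sigma\frac{V\,(1-\langle v,\nu_\delta\rangle)}{H+v_{n+1}}dA\geq(n+1)\int_{\Omega_v}Vd\Omega.
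\end{equation}
Equality holds if and only if $\Sigma$ is totally umbilical.
\end{thm}

The choice $v=0$ gives an explicit sharp lower bound for $\int_\Sigma V/H$ on the concave sides as well. The choice $v=\cos\theta\,e$ gives
\begin{equation}\label{linear}
\int_\Sigma\frac{V\,(1-\cos\theta\langle e,\nu_\delta\rangle)}{H+\lambda\cos\theta}dA\geq(n+1)\int_\Omega Vd\Omega\qquad\text{if }H+\lambda\cos\theta>0.
\end{equation}
For $\lambda=0$ this implies \eqref{HWXZineq}, as explained in Section \ref{secshift}. In a horoball with $\theta<\frac\pi2$ it allows $H$ to be negative, and the umbilical caps realize every value $H>-\cos\theta$.

The Alexandrov type theorems of \cite{CP} on $L_\phi$ require $\phi\leq\frac\pi2$, $\theta\leq\frac\pi2$, and either $H>0$ or a further condition on $\theta+\phi$. None of these assumptions is needed. Denote by $\kappa=(\kappa_1,\dots,\kappa_n)$ the principal curvatures of $\Sigma$, and by $H_k(\kappa+\tau)$ the normalized $k$-th elementary symmetric function of $\kappa_1+\tau,\dots,\kappa_n+\tau$.

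\begin{thm}\label{alex}
Let $\phi\in[0,\pi]$, and let $\Sigma$ be a capillary hypersurface in $B_\phi$ with contact angle $\theta\in(0,\pi)$. Then $\Sigma$ is totally umbilical in each of the following cases.
\begin{enumerate}[\normalfont(i)]
\item $H$ is constant.
\item $H_k(\kappa+\tau)$ is constant for some $1\leq k\leq n$ and some real number $\tau>\cos(\theta+\phi)$. If $\phi\in\{0,\pi\}$, then $\tau=\cos(\theta+\phi)$ is also allowed.
\end{enumerate}
\end{thm}

\begin{rem}
The value $\tau=1$ is always allowed in (ii), and so is $\tau=0$ when $\frac\pi2<\theta+\phi<\frac{3\pi}2$. For the remaining angles our argument does not cover the unshifted $H_k$ with $k\geq2$. The case $\phi=\frac\pi2$, $\tau=0$ is due to \cite{HWXZ}. Statements such as (i) can also be approached by reflection, following Wente \cite{Wente}.
\end{rem}

The main idea behind Theorems \ref{main} and \ref{general} is to replace the mixed problem by a Dirichlet problem, whose datum on $T$ solves a second Dirichlet problem inside $T$. Its solution lies in $W^{2,2}$ for every angle less than $\pi$, and this suffices for the Reilly type formula of Li and Xia \cite{Reilly,LX}. Prescribed Dirichlet data have been inserted in Reilly's formula before: on closed boundaries in \cite{MW,KM}, and on domains with an edge in the congruence theorems of \cite{Gui}. Heintze-Karcher inequalities with an $L^2$ deficit appear in \cite{FP}.

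For Theorem \ref{shifted} we use a covering argument of Montiel-Ros type \cite{MR} in Brendle's conformal metric $V^{-2}\og$ \cite{Brendle}, which is Euclidean here. The oblique normal segments come from \cite{JWXZ}, and the pyramids, for $v=0$, from the Euclidean inequality of Delgadino and Weser \cite{DW}. The additional point is that the hyperbolic weight can be integrated exactly along these segments, which produces the shift $v_{n+1}$. For closed hypersurfaces, shifted inequalities were proved in \cite{HWZ,LWX}.

Section 2 fixes notation. Section 3 contains a Reilly type formula and a Minkowski type formula. We prove Theorems \ref{main} and \ref{general} in Section 4, and Theorems \ref{shifted} and \ref{alex} in Section 5. Section 6 gives an example with an obtuse angle. The facts about Sobolev spaces that we use are proved in the Appendix.

\section{Preliminaries}
\subsection{The contact angle}\label{secangle}
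Second fundamental forms are taken with respect to outward normals, so that $h(Z_1,Z_2)=\og(\on_{Z_1}\nu,Z_2)$ on $\Sigma$. If $\mu$ is the outward unit conormal of $\partial\Sigma$ in $\Sigma$, then
\begin{equation}\label{angle}
\mu=\sin\theta\,\oN+\cos\theta\,\onu,\qquad\nu=-\cos\theta\,\oN+\sin\theta\,\onu.
\end{equation}
If $T$ is totally umbilical and $\theta$ is constant, then $\mu$ is a principal direction of $\Sigma$ \cite[Proposition 2.1]{WX19}.

In \cite{CP}, for $\lambda>0$, the denominator in \eqref{CPineq} is written as $\int_{\partial\Sigma}\og(Y,\mu)ds$, where $Y$ is a Killing field with $\og(Y,\oN)=V$ on $S$. The tangential part of $Y$ has divergence $-n\lambda V$ on $S$. By \eqref{angle}, the two expressions therefore agree.

\subsection{Operators associated with a positive function}
For $V>0$ on $\overline\Omega$ we write
\begin{equation*}
\oD f=\on f-\frac{\on V}Vf,\qquad\cA f=\on^2f-\frac{\on^2V}Vf,\qquad\oL f=\tr\,\cA f.
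\end{equation*}
Then
\begin{equation}\label{divform}
V\oL f=\overline\divv(V\oD f)=\overline\divv\left(V^2\on(f/V)\right),\qquad V\cL u=\divv(V\cD u)=\divv\left(V^2\nabla(u/V)\right).
\end{equation}
By the Lax-Milgram theorem, the Dirichlet problems for $\oL$ on $\Omega$ and for $\cL$ on $T$ have unique weak solutions. Put $\zeta=\og(\oD f,\oN)$ on $T$ and $u=f|_T$. For smooth $f$ and $Z$ tangent to $T$, the Gauss-Weingarten formulae give
\begin{equation}\label{face}
\tr_T\,\cA f=\cL u+nH^T\zeta,\qquad\cA f(Z,\oN)=Z(\zeta)-\cB(Z,\cD u).
\end{equation}
If $f=0$ on $\Sigma$, then we also have
\begin{equation}\label{faceS}
\oD f=f_\nu\nu,\qquad\cA f|_{T\Sigma\times T\Sigma}=f_\nu h\qquad\text{on }\Sigma.
\end{equation}

\subsection{The half-space model}
In this model we abbreviate $z=x_{n+1}$ and $\nu_z=\langle\nu_\delta,E_{n+1}\rangle$. A superscript or subscript $\delta$ marks Euclidean quantities. For $V=1/z$ we have
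\begin{equation}\label{conformal}
\nu=z\nu_\delta,\qquad\kappa_i=z\kappa_i^\delta-\nu_z,\qquad VdA=z^{-n-1}dA_\delta,\qquad Vd\Omega=z^{-n-2}dx.
\end{equation}
In particular, $\Sigma$ is totally umbilical for $\og$ exactly when it is so for $\delta$. The field $X=x-E_{n+1}$ is tangent to $L_\phi$ and satisfies $\overline\divv X=(n+1)V$. Hence, when $T\subset L_\phi$,
\begin{equation}\label{volume}
\int_\Sigma\og(X,\nu)dA=(n+1)\int_\Omega Vd\Omega.
\end{equation}

\section{Reilly and Minkowski type formulae}
\subsection{A Reilly type formula on a domain with an edge}
Let
\begin{equation*}
\mathcal X=\left\{f\in W^{2,2}(\Omega):\ f|_\Sigma=0,\ f|_T\in W^{2,2}(T)\cap W^{1,2}_0(T)\right\},
\end{equation*}
with the norm $\|f\|_{W^{2,2}(\Omega)}+\|f|_T\|_{W^{2,2}(T)}$. The next lemma holds for every $\theta:\partial\Sigma\to(0,\pi)$. It is proved in the Appendix.

\begin{lem}\label{sobolev}
\begin{enumerate}[\normalfont(a)]
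\item The functions in $C^\infty(\overline\Omega)$ that vanish on $\Sigma$ are dense in $\mathcal X$.
\item For $F\in L^2(\Omega)$ and $u\in W^{2,2}(T)\cap W^{1,2}_0(T)$, there is a unique $f\in\mathcal X$ with $\oL f=F$ and $f|_T=u$. It depends continuously on $(F,u)$.
\end{enumerate}
\end{lem}

The following is the formula of \cite{LX} with the contribution of the edge made explicit. We include the computation.

\begin{prop}\label{reillyprop}
Let $f\in\mathcal X$, $u=f|_T$ and $\zeta=\og(\oD f,\oN)$. Then
\begin{equation}\label{reilly}
\begin{aligned}
&\int_\Omega\left[V\left((\oL f)^2-|\cA f|^2\right)-\cQ(\oD f,\oD f)\right]d\Omega\\
&\quad=\int_\Sigma nVHf_\nu^2dA+\int_TV\left(2\zeta\cL u+nH^T\zeta^2+\cB(\cD u,\cD u)\right)dA_T\\
&\qquad+\int_{\partial\Sigma}V\cot\theta\,u_{\onu}^2\,ds.
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
By the trace theorems on $\Omega$ and on $T$, each term is continuous on $\mathcal X$. By Lemma \ref{sobolev}(a), we may assume that $f$ is smooth on $\overline\Omega$.

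The symmetric part of $\on(V\oD f)$ is $V\cA f$, and the Ricci identity gives
\begin{equation*}
V\left(d(\oL f)-\overline\divv\,\cA f\right)=-\cQ(\oD f,\cdot).
\end{equation*}
Therefore the integrand on the left of \eqref{reilly} is the divergence of the vector field
\begin{equation*}
\Xi=V\left((\oL f)\,\oD f-\cA f(\oD f)\right).
\end{equation*}
On $\Sigma$ we have $\og(\Xi,\nu)=nVHf_\nu^2$, by \eqref{faceS}. On $T$, by \eqref{face} and \eqref{divform},
\begin{align*}
\og(\Xi,\oN)&=V\left(\zeta\,\tr_T\,\cA f-\cA f(\cD u,\oN)\right)\\
&=V\left(2\zeta\cL u+nH^T\zeta^2+\cB(\cD u,\cD u)\right)-\divv(V\zeta\,\cD u).
\end{align*}
The last term integrates to $-\int_{\partial\Sigma}V\zeta u_{\onu}\,ds$. Along $\partial\Sigma$ we have $f=0$ and $f_\mu=0$, so \eqref{angle} yields $\zeta=f_{\oN}=-\cot\theta\,u_{\onu}$. This proves \eqref{reilly}.
\end{proof}

\subsection{A Minkowski type formula in the half-space model}
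Formulae of the following kind appear in \cite{GWX,CP}. We need one that matches the weight in \eqref{shiftineq}.

\begin{prop}\label{minkprop}
Let $\Sigma$ be a capillary hypersurface in $B_\phi$, and let $\langle v,e\rangle=\cos\theta$. For $\tau\in\mathbb R$, put $b=\tau-v_{n+1}$, $\widetilde H_j=H_j(\kappa+\tau)$, $\widetilde H_0=1$ and $w=(1-\langle v,\nu_\delta\rangle)/z$. Then, for $1\leq j\leq n$,
\begin{equation}\label{mink}
\int_\Sigma w\widetilde H_{j-1}dA=\int_\Sigma\left(\widetilde H_j-b\widetilde H_{j-1}\right)\og(X,\nu)dA.
\end{equation}
\end{prop}
\begin{proof}
Consider the field
\begin{equation*}
U=(1-\langle v,\nu_\delta\rangle)X-\langle X,\nu_\delta\rangle(\nu_\delta-v),
\end{equation*}
which is tangent to $\Sigma$. Along $\partial\Sigma$, both $X$ and $\nu_\delta-v$ are orthogonal to $e$, so $U$ is tangent to $\partial\Sigma$. Let $e_1,\dots,e_n$ be $\delta$-orthonormal principal directions at a point, and let $D$ be the Euclidean derivative. From $D_{e_i}\nu_\delta=\kappa_i^\delta e_i$ we get
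\begin{equation*}
\langle D_{e_i}U,e_i\rangle=1-\langle v,\nu_\delta\rangle-\kappa_i^\delta\langle X,\nu_\delta\rangle.
\end{equation*}
Moreover, $U_{n+1}=(1-\langle v,\nu_\delta\rangle)(z-1)-\langle X,\nu_\delta\rangle(\nu_z-v_{n+1})$. With $\overline e_i=ze_i$ and \eqref{conformal}, it follows that
\begin{equation*}
\og(\on_{\overline e_i}U,\overline e_i)=\langle D_{e_i}U,e_i\rangle-\frac{U_{n+1}}z=w-(\kappa_i+\tau-b)\,\og(X,\nu).
\end{equation*}
Let $\mathcal T$ be the $(j-1)$-th Newton transformation of the Codazzi tensor $h+\tau\og$ on $\Sigma$. It is divergence free and diagonal in the frame $\overline e_i$. Hence
\begin{equation*}
\divv_\Sigma(\mathcal TU)=j\binom nj\left(w\widetilde H_{j-1}-(\widetilde H_j-b\widetilde H_{j-1})\,\og(X,\nu)\right).
\end{equation*}
Since $\mu$ is a principal direction, $\og(\mathcal TU,\mu)=0$ on $\partial\Sigma$. Integration gives \eqref{mink}.
\end{proof}

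\section{Proofs of Theorem \ref{main} and Theorem \ref{general}}
For $(c,\psi)\in\mathbb R\times L^2(T)$, we solve two Dirichlet problems, one after the other:
\begin{equation}\label{problems}
\left\{\begin{array}{ll}\cL u=c+nH^T\psi&\text{in }T,\\u=0&\text{on }\partial T,\end{array}\right.
\qquad\qquad
\left\{\begin{array}{ll}\oL f=\frac{n+1}nc&\text{in }\Omega,\\f=0&\text{on }\Sigma,\\f=u&\text{on }T.\end{array}\right.
\end{equation}
Since $\partial T$ is smooth, $u\in W^{2,2}(T)$. By Lemma \ref{sobolev}(b), $f\in\mathcal X$. By elliptic regularity, $f$ is smooth in $\Omega$ and up to $\Sigma\setminus\partial\Sigma$. We write $\zeta[c,\psi]=\og(\oD f,\oN)\in L^2(T)$ and
\begin{equation*}
\cE_c(\psi)=\int_{\partial\Sigma}V\cot\theta\,u_{\onu}^2\,ds+\int_TV\left(\cB(\cD u,\cD u)-nH^T\psi^2\right)dA_T.
\end{equation*}
Thus $\zeta[c,\psi]$ is linear in $(c,\psi)$, $\cE_c(\psi)$ is a quadratic form in $(c,\psi)$, and $\cE_1=\cE$. Both theorems rest on the following identity.

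\begin{prop}\label{deficitprop}
Suppose that $H>0$ on $\Sigma$. Let $f$ be given by \eqref{problems}, and let $\zeta=\zeta[c,\psi]$. Then
\begin{equation}\label{deficit}
\begin{aligned}
&\frac{c^2}n\left(\int_\Sigma\frac VHdA-(n+1)\int_\Omega Vd\Omega\right)-\cE_c(\psi)\\
&\quad=\int_\Omega\left(V\left|\cA f-\frac cn\og\right|^2+\cQ(\oD f,\oD f)\right)d\Omega\\
&\qquad+\int_\Sigma nVH\left(f_\nu-\frac c{nH}\right)^2dA+\int_TnVH^T(\zeta+\psi)^2dA_T.
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
We substitute the three pointwise identities
\begin{align*}
(\oL f)^2-|\cA f|^2&=\frac{n+1}nc^2-\left|\cA f-\frac cn\og\right|^2,\\
nHf_\nu^2&=nH\left(f_\nu-\frac c{nH}\right)^2+2cf_\nu-\frac{c^2}{nH},\\
2\zeta\cL u+nH^T\zeta^2&=nH^T(\zeta+\psi)^2+2c\zeta-nH^T\psi^2
\end{align*}
into \eqref{reilly}. By \eqref{divform} and the divergence theorem, the terms $2cf_\nu$ and $2c\zeta$ contribute
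\begin{equation*}
2c\left(\int_\Sigma Vf_\nu dA+\int_TV\zeta\,dA_T\right)=2c^2\,\frac{n+1}n\int_\Omega Vd\Omega.
\end{equation*}
Rearranging gives \eqref{deficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $H^T\geq0$, the right side of \eqref{deficit} is nonnegative, and $c=1$ gives \eqref{genineq} at once. In general we may assume that the infimum in \eqref{genineq} is finite. We claim that there is $\chi\in L^2(T_-)$ such that
\begin{equation}\label{fixed}
\zeta[1,\psi+\chi]+\psi+\chi=0\quad\text{on }T_-.
\end{equation}

Define $\mathcal K\chi=\zeta[0,\chi]|_{T_-}$. The map $\chi\mapsto f$ is bounded from $L^2(T_-)$ to $W^{2,2}(\Omega)$, and the trace map $W^{1,2}(\Omega)\to L^2(T)$ is compact. So $\mathcal K$ is a compact operator on $L^2(T_-)$. Equation \eqref{fixed} reads
\begin{equation*}
\chi+\mathcal K\chi=-(\psi+\zeta[1,\psi])|_{T_-}.
\end{equation*}
By the Fredholm alternative, it is enough to show that $\chi+\mathcal K\chi=0$ implies $\chi=0$.

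Suppose that $\chi+\mathcal K\chi=0$. The polynomial $t\mapsto\cE(\psi+t\chi)$ is bounded below, so the coefficient $\cE_0(\chi)$ of $t^2$ is nonnegative. Apply \eqref{deficit} to the pair $(0,\chi)$. The left side is nonpositive. All terms on the right are nonnegative, since the last integrand vanishes on $T_-$. Hence $\cA f=0$ in $\Omega$ and $f_\nu=0$ on $\Sigma$. The equation $\cA f=0$ is a linear system of ordinary differential equations for $(f,\on f)$ along any curve, and both quantities vanish on $\Sigma\setminus\partial\Sigma$. Since $\Omega$ is connected, $f=0$. Thus $\chi=-\mathcal K\chi=0$, and the claim is proved.

With $\chi$ as in \eqref{fixed}, all terms on the right of \eqref{deficit} are nonnegative for the pair $(1,\psi+\chi)$. This proves \eqref{genineq}. If equality holds, all these terms vanish, and in particular $\cA f=\frac1n\og$. By \eqref{faceS}, $f_\nu h=\frac1n\og|_{T\Sigma\times T\Sigma}$ on $\Sigma\setminus\partial\Sigma$. So $\Sigma$ is totally umbilical.

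Conversely, let $\Sigma\subset\mathbb H^{n+1}$ be totally umbilical with $H>0$, and let $\on^2V=V\og$. Then $\cQ=0$. In the hyperboloid model, $\nu-Hx$ is a constant vector along $\Sigma$, and its Lorentzian product with $x$ equals the constant $H$. So there is a linear function $\ell$ with $\ell=1$ on $\Sigma$; it satisfies $\on^2\ell=\ell\og$. Put
\begin{equation}\label{model}
f_*=\frac{\ell-1}n,\qquad\psi_*=-\og(\oD f_*,\oN).
\end{equation}
Then $\cA f_*=\frac1n\og$. By \eqref{face}, the function $f_*$ and its restriction to $T$ solve \eqref{problems} for the pair $(1,\psi_*)$. By \eqref{faceS}, $nH(f_*)_\nu=1$ on $\Sigma$. So the right side of \eqref{deficit} vanishes. When $H^T\geq0$, this is equality in \eqref{genineq} for $\psi_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $V$ is adapted to $S$, we have $\cQ=0$, $\cB=0$ and $H^T=\lambda\geq0$. Also $\Delta V=nV-n\lambda V_{\oN}=n(1-\lambda^2)V$ on $T$. Thus \eqref{torsion} is the problem $\cL u=1$, $u|_{\partial T}=0$, and it has a unique solution. For a constant $\psi=t$ we have $u_\psi=(1+n\lambda t)u$. Theorem \ref{general} then gives, for all $t\in\mathbb R$,
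\begin{equation}\label{quadratic}
\frac1n\left(\int_\Sigma\frac VHdA-(n+1)\int_\Omega Vd\Omega\right)\geq\cE(t)=J+2n\lambda Jt-n\lambda(I-n\lambda J)t^2.
\end{equation}
If $I-n\lambda J\leq0$, then $\lambda>0$ and $J>0$, and the right side tends to $+\infty$ as $t\to+\infty$. This is impossible, so $I-n\lambda J>0$. The maximum of $\cE(t)$ is attained at $t=J/(I-n\lambda J)$ and equals $IJ/(I-n\lambda J)$. This proves \eqref{mainineq}.

If equality holds, then $\Sigma$ is totally umbilical by Theorem \ref{general}. Conversely, let $\Sigma$ be totally umbilical. The function in \eqref{model} is $\psi_*=-\frac1n(\ell_{\oN}-\lambda\ell+\lambda)$. It is constant on $S$, because $Z(\ell_{\oN})=\on^2\ell(Z,\oN)+\lambda Z(\ell)=\lambda Z(\ell)$ for $Z$ tangent to $S$. So \eqref{quadratic} is an equality for $t=\psi_*$, and hence so is \eqref{mainineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coracute}]
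Let $t\in\mathbb R$, $\chi\in L^2(T_-)$ and $u=u_{t\psi+\chi}$. By \eqref{divform}, Green's formula and $\divv(V^2\nabla\psi)=0$,
\begin{equation*}
\int_{\partial\Sigma}V\psi u_{\onu}\,ds=\int_TV\psi\left(1+nH^T(t\psi+\chi)\right)dA_T.
\end{equation*}
We combine this with $\cot\theta\,u_{\onu}^2\geq2t\psi u_{\onu}-t^2\psi^2\tan\theta$ and $\cB\geq0$, and obtain
\begin{equation*}
\cE(t\psi+\chi)\geq2t\int_TV\psi\,dA_T-t^2K(\psi)-\int_TnVH^T\chi^2dA_T.
\end{equation*}
Since $\chi$ vanishes outside $T_-$, the last term can be dropped. By \eqref{genineq}, the remaining polynomial in $t$ is bounded above. So $K(\psi)>0$, and maximizing over $t$ finishes the proof.
\end{proof}

\section{Proofs of Theorem \ref{shifted} and Theorem \ref{alex}}\label{secshift}
In this section balls, distances and unit vectors are Euclidean. We identify $\mu$ and $\onu$ with the corresponding Euclidean unit vectors, so that \eqref{angle} becomes
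\begin{equation*}
\mu=-\sin\theta\,e+\cos\theta\,\onu,\qquad\nu_\delta=\cos\theta\,e+\sin\theta\,\onu.
\end{equation*}
Fix $|v|<1$. For $y\in\mathbb R^{n+1}$ and $t>0$, let $D_t(y)$ be the open ball with center $y-tv$ and radius $t$. These balls contain $y$, increase with $t$, and exhaust $\mathbb R^{n+1}$. Define
\begin{equation*}
\Phi(p,t)=p-t(\nu_\delta(p)-v),\qquad\mathcal Z=\{(p,t)\in\Sigma\times(0,\infty):\ t\kappa_i^\delta(p)\leq1\text{ for all }i\}.
\end{equation*}

\begin{lem}\label{cover}
The set $\Phi(\mathcal Z)$ contains $\Omega_v$ if $\langle v,e\rangle\leq\cos\theta$, and contains almost every point of $\Omega_v$ otherwise.
\end{lem}
\begin{proof}
Let $y\in\Omega_v$. Let $t>0$ be the largest number such that $D=D_t(y)$ is disjoint from $\Sigma$. Choose $p\in\Sigma\cap\partial D$ and write $p=y-tv+t\omega$ with $|\omega|=1$. The convex set $D\cap\{\xi>0\}$ does not meet $\partial\Omega$. Hence, if $D$ contains a point of $\Omega$ or of $T\setminus\partial T$, then
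\begin{equation}\label{inside}
D\cap\{\xi>0\}\subset\Omega.
\end{equation}
If \eqref{inside} holds and $p\notin\partial\Sigma$, then $D$ touches $\Sigma$ at $p$ from inside. So $\omega=\nu_\delta(p)$ and $t\kappa_i^\delta(p)\leq1$, that is, $y=\Phi(p,t)\in\Phi(\mathcal Z)$.

Put $\gamma=\langle v,e\rangle-\cos\theta$. We claim that if \eqref{inside} holds and $p\in\partial\Sigma$, then
\begin{equation}\label{edge}
D\cap\{\xi=0\}\subset T\qquad\text{and}\qquad\xi(y)\leq t\gamma.
\end{equation}
The inclusion follows from \eqref{inside} by taking closures. The distance from the center of $D$, restricted to $\Sigma$, is minimal at $p$. Therefore $\omega\perp T_p\partial\Sigma$ and $\langle\omega,\mu\rangle\leq0$. Also $\langle\omega,\onu\rangle\geq0$, since otherwise $D$ would contain the points $p+\varepsilon\onu\notin T$ for small $\varepsilon>0$. Thus $\omega=\cos\alpha\,e+\sin\alpha\,\onu$ with $\alpha\in[0,\pi]$, and $\sin(\alpha-\theta)=\langle\omega,\mu\rangle\leq0$. This forces $\alpha\leq\theta$. Since $\xi(p)=0$, we get $\xi(y)=t(\langle v,e\rangle-\cos\alpha)\leq t\gamma$, as claimed.

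We also note that if $y=y'+s(v-\cos\theta\,e)$ with $\xi(y')=0$ and $s>0$, then $\xi(y)=s\gamma$, and $D_s(y)\cap\{\xi=0\}$ is the open $n$-ball with center $y'$ and radius $s\sin\theta$. There are now three cases.

\textbf{Case 1 ($y\in\Omega$, $\gamma\leq0$).} Here \eqref{inside} holds and $\xi(y)>0$. So \eqref{edge} rules out $p\in\partial\Sigma$.

\textbf{Case 2 ($y\in\Omega\setminus P_v$, $\gamma>0$).} Again \eqref{inside} holds. Write $y=y'+s(v-\cos\theta\,e)$ with $s=\xi(y)/\gamma$. If $p\in\partial\Sigma$, then \eqref{edge} gives $s\leq t$ and $D_s(y)\cap\{\xi=0\}\subset T$. Thus $y'\in T$ and $s\sin\theta\leq d(y')$. As $y\notin P_v$, we have $s\sin\theta=d(y')$. Such points $y$ form a null set.

\textbf{Case 3 ($y\in P_v$, $\gamma<0$).} Here $y=y'+s(v-\cos\theta\,e)$, and $\overline{D_s(y)}\cap\{\xi=0\}$ lies in $T\setminus\partial T$. If $t>s$, then $y'\in D$, so \eqref{inside} holds. Then $p\notin\partial\Sigma$, because \eqref{edge} would give $s\gamma\leq t\gamma$, that is, $t\leq s$. If $t\leq s$, then $\overline D\cap\{\xi=0\}\subset T\setminus\partial T$, so $p\notin\partial\Sigma$. Since $\xi(y)<0<\xi(p)$, the ball $D$ meets $\{\xi=0\}$, and \eqref{inside} holds again.
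\end{proof}

\begin{proof}[Proof of Theorem \ref{shifted}]
Fix $p\in\Sigma$ with height $z$, and put $\mathcal Z_p=\{t:(p,t)\in\mathcal Z\}$. This is an interval with left endpoint $0$. Write
\begin{equation*}
\widehat\kappa_i=\kappa_i+v_{n+1}=z\kappa_i^\delta-\nu_z+v_{n+1},\qquad\widehat H=H+v_{n+1}>0.
\end{equation*}
The height of $\Phi(p,t)$ is $z_t=z-t(\nu_z-v_{n+1})$, and
\begin{equation}\label{key}
z_t-t\widehat\kappa_i=z\,(1-t\kappa_i^\delta).
\end{equation}
Averaging over $i$ shows that $z_t\geq t\widehat H>0$ for $t\in\mathcal Z_p$. By Lemma \ref{cover}, $\Omega_v\subset\mathbb R^{n+1}_+$.

The Euclidean Jacobian of $\Phi$ on $\mathcal Z$ is $(1-\langle v,\nu_\delta\rangle)\prod_i(1-t\kappa_i^\delta)$. By Lemma \ref{cover}, \eqref{conformal} and the area formula,
\begin{equation}\label{area}
\int_{\Omega_v}Vd\Omega\leq\int_\Sigma(1-\langle v,\nu_\delta\rangle)\int_{\mathcal Z_p}z_t^{-n-2}\prod_{i=1}^n(1-t\kappa_i^\delta)\,dt\,dA_\delta.
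\end{equation}
We substitute $s=t/z_t$. Then $ds=zz_t^{-2}dt$, and \eqref{key} becomes $1-t\kappa_i^\delta=\frac{z_t}z(1-s\widehat\kappa_i)$. All factors $1-s\widehat\kappa_i$ are nonnegative, so $s\leq1/\widehat H$. By the inequality of arithmetic and geometric means, the inner integral in \eqref{area} is
\begin{equation}\label{amgm}
z^{-n-1}\int_{s(\mathcal Z_p)}\prod_{i=1}^n(1-s\widehat\kappa_i)\,ds\leq z^{-n-1}\int_0^{1/\widehat H}(1-s\widehat H)^nds=\frac{z^{-n-1}}{(n+1)\widehat H}.
\end{equation}
Since $z^{-n-1}dA_\delta=VdA$, this proves \eqref{shiftineq}.

As $1-\langle v,\nu_\delta\rangle>0$, equality in \eqref{shiftineq} forces equality in \eqref{amgm} for almost every $p$. Then $\widehat\kappa_1=\dots=\widehat\kappa_n$, and $\Sigma$ is totally umbilical.

Conversely, a totally umbilical $\Sigma$ is a Euclidean spherical cap, say with center $o$ and radius $r$. Then $T$ is the $n$-ball with center $o+r\cos\theta\,e$ and radius $r\sin\theta$, and $P_v$ is the cone over $T$ with vertex $o+rv$. This vertex lies inside the sphere, and $\Phi(p,t)=(1-\frac tr)p+\frac tr(o+rv)$. So $\Phi$ maps $\Sigma\times(0,r)$ injectively onto the cone over $\Sigma$ with the same vertex, which is $\Omega_v$ up to a null set. Thus \eqref{area} is an equality. By \eqref{key}, $s=1/\widehat H$ at $t=r$, so \eqref{amgm} is an equality too.
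\end{proof}

\begin{rem}
Let $\phi=\frac\pi2$, and let $\ell=\xi/z$ be the hyperbolic sine of the signed distance from $L_\phi$. Then $e=V\on\ell-\ell\on V$, and \eqref{linear} takes the invariant form
\begin{equation*}
\int_\Sigma\frac{V-\cos\theta\,\og(V\on\ell-\ell\on V,\nu)}HdA\geq(n+1)\int_\Omega Vd\Omega.
\end{equation*}
This holds whenever $V$ is the exponential of a Busemann function centered at an ideal point of $L_\phi$, and it is linear in $V$. The function $V_0$ is the mean of two such functions, and $Y=V_0\on\ell-\ell\on V_0$. This recovers \eqref{HWXZineq}.
\end{rem}

The next lemma replaces the existence of a convex point, and it needs no condition on the angles.

\begin{lem}\label{elliptic}
Let $\Sigma$ be a capillary hypersurface in $B_\phi$, and let $|v|<1$ with $\langle v,e\rangle=\cos\theta$. Then there is a point of $\Sigma$ at which $\kappa_i+v_{n+1}>0$ for all $i$.
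\end{lem}
\begin{proof}
Let $t$ be the smallest number such that the closure of $D=D_t(E_{n+1})$ contains $\Sigma$. By convexity, it then contains $T$ and $\Omega$. Choose $p=E_{n+1}-tv+t\omega\in\Sigma\cap\partial D$.

If $p\notin\partial\Sigma$, then $\omega=\nu_\delta(p)$. If $p\in\partial\Sigma$, then $\omega\perp T_p\partial\Sigma$ and $\langle\omega,e\rangle=\langle v,e\rangle=\cos\theta$. Also $\langle\omega,\onu\rangle\geq0$, because $T\subset\overline D$. So $\omega=\nu_\delta(p)$ in this case as well.

Thus the squared distance from the center of $D$, restricted to $\Sigma$, has both a critical point and a maximum at $p$. Its Hessian is nonpositive on a half-space of $T_p\Sigma$, hence on all of $T_p\Sigma$. This means that $t\kappa_i^\delta(p)\geq1$. Since $\Phi(p,t)=E_{n+1}$ has height $z_t=1$, the algebraic identity \eqref{key} gives $\kappa_i+v_{n+1}\geq1/t$ at $p$.
\end{proof}

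\begin{proof}[Proof of Theorem \ref{alex}]
Statement (i) is the case $k=1$, $\tau=1$ of (ii), so we prove (ii). Choose a unit vector $e'\perp e$ with $e'_{n+1}=\sin\phi$. For $0\leq\rho<1$, the vector $v=\cos\theta\,e-\rho\sin\theta\,e'$ satisfies
\begin{equation*}
|v|<1,\qquad\langle v,e\rangle=\cos\theta,\qquad v_{n+1}=\cos\theta\cos\phi-\rho\sin\theta\sin\phi.
\end{equation*}
By the assumption on $\tau$, we can fix $\rho$ so that $b=\tau-v_{n+1}\geq0$. We use the notation of Proposition \ref{minkprop}; note that $w>0$.

By Lemma \ref{elliptic}, there is a point where all $\kappa_i+\tau>b$. Hence $\widetilde H_k=c^k$ for a constant $c>b$. Since $\Sigma$ is connected, $\kappa+\tau$ stays in the component of $\{H_k>0\}$ that contains the positive cone. There the Maclaurin inequalities hold (see \cite{MR}), so $\widetilde H_j\geq c^j$ for $0\leq j\leq k$.

Multiply \eqref{mink} by $b^{k-j}$, with $b^0=1$, and sum over $j=1,\dots,k$. The right side telescopes. Using \eqref{volume}, we find
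\begin{equation*}
(c^k-b^k)(n+1)\int_\Omega Vd\Omega=\int_\Sigma w\sum_{j=1}^kb^{k-j}\widetilde H_{j-1}\,dA\geq\frac{c^k-b^k}{c-b}\int_\Sigma w\,dA.
\end{equation*}
Since $H+v_{n+1}=\widetilde H_1-b\geq c-b>0$, it follows that
\begin{equation*}
\int_\Sigma\frac w{H+v_{n+1}}dA\leq\frac1{c-b}\int_\Sigma w\,dA\leq(n+1)\int_\Omega Vd\Omega.
\end{equation*}
As $\Omega_v=\Omega$, equality holds in Theorem \ref{shifted}. Therefore $\Sigma$ is totally umbilical.
\end{proof}

\section{An example with an obtuse contact angle}\label{secexample}
We explain why the boundary term of Theorem A has to be changed. Fix $\theta\in(\frac\pi2,\pi)$ and $\phi\in[0,\frac\pi2]$, and let $V$ be positive and adapted to $L_\phi$. We construct a connected capillary hypersurface in $B_\phi$ with $H>0$ which violates \eqref{CPineq}.

Dilate a capillary hypersurface with $H^\delta>0$ in the Euclidean half-space $\{\xi>0\}$ by a small factor $\varepsilon$ about $E_{n+1}$. By \eqref{conformal}, the result has $H>0$. After division by $\varepsilon^{n+1}V(E_{n+1})$, the terms of \eqref{CPineq} converge to those of
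\begin{equation}\label{euclid}
\int_\Sigma\frac{dA_\delta}{H^\delta}\geq(n+1)|\Omega|+n\cot\theta\frac{|T|^2}{|\partial T|}.
\end{equation}
So it is enough to violate \eqref{euclid}. Spherical caps give equality in \eqref{euclid}. For two caps of radii $r_1=1$ and $r_2=2$, the Cauchy-Schwarz inequality gives
\begin{equation*}
\frac{|T_1|^2}{|\partial T_1|}+\frac{|T_2|^2}{|\partial T_2|}>\frac{(|T_1|+|T_2|)^2}{|\partial T_1|+|\partial T_2|}.
\end{equation*}
Since $\cot\theta<0$, their disjoint union violates \eqref{euclid}. It remains to join them by a small neck on which $H^\delta$ is bounded below.

Let $0<\rho_0\leq\frac14$. For $a>0$ small enough and $i=1,2$, there are smooth functions $k_i:[a,\rho_0]\to[\frac14,\frac1{r_i}]$, equal to $\frac14$ near $a$ and to $\frac1{r_i}$ near $\rho_0$, such that
\begin{equation*}
G_i(\rho)=\rho^{1-n}\left(a^{n-1}+n\int_a^\rho t^{n-1}k_i(t)dt\right)
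\end{equation*}
satisfies $G_i(\rho_0)=\rho_0/r_i$. We have $G_i(a)=1$ and $(\rho^{n-1}(1-G_i))'\geq\frac12(\rho^{n-1})'$, so $1-G_i\geq\frac12(1-a/\rho)$. The radial graph of $w_i(\rho)=\int_a^\rho G_i(1-G_i^2)^{-1/2}$ over $\mathbb R^n$ has mean curvature $k_i$. Its profile curve has length at most $3\rho_0$, and near $\rho=\rho_0$ the graph lies on a sphere of radius $r_i$. The graphs of $w_1$ and $-w_2$ join smoothly along $\rho=a$, where they form the neck of a Delaunay hypersurface of mean curvature $\frac14$.

Adding the remaining parts of the two spheres gives a closed embedded hypersurface with $H^\delta\geq\frac14$. It converges to two tangent spheres as $\rho_0\to0$. Move it so that the two centers satisfy $\xi=r_i|\cos\theta|$. For small $\rho_0$ the neck lies in $\{\xi>0\}$, and the part of the hypersurface in $\{\xi\geq0\}$ is connected and capillary with angle $\theta$. As $\rho_0\to0$, each term of \eqref{euclid} tends to its value for the two caps. Hence \eqref{euclid} fails for small $\rho_0$.

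\section*{Appendix}
We prove Lemma \ref{sobolev}. Since $0<\theta<\pi$, each point of $\partial\Sigma$ has a coordinate cube $\{|y_j|<\varepsilon\}$ in which
\begin{equation*}
\Omega=\{y_1>0,\ y_2>0\},\qquad\Sigma=\{y_1=0,\ y_2\geq0\},\qquad T=\{y_2=0,\ y_1\geq0\}.
\end{equation*}
Each point of $T\setminus\partial T$ has a coordinate cube that misses $\Sigma$ and in which $\Omega=\{y_2>0\}$. In particular, $\Omega$ is a Lipschitz domain.

\textit{Extension.} Cover $T$ by finitely many such cubes, and choose smooth functions $\eta_j$, compactly supported in them, with $\sum\eta_j=1$ on $T$. Let $\pi_j$ be the projection that sets $y_2=0$ in the $j$-th cube. Then $Ru=\sum\eta_j\cdot(u\circ\pi_j)$ defines a bounded linear map $R:W^{2,2}(T)\cap W^{1,2}_0(T)\to\mathcal X$ with $Ru|_T=u$. It sends smooth functions to smooth functions.

\textit{Proof of} (a). Every $f\in\mathcal X$ is of the form $Ru+w$, with $u=f|_T$ and $w\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$. It suffices to approximate $u$ and $w$ in $W^{2,2}$ by smooth functions that vanish on $\partial T$ and $\partial\Omega$, respectively. By a partition of unity, we may assume that $w$ is supported in one coordinate cube. In a cube centered on $\partial\Sigma$, extend $w$ oddly in $y_1$ and then oddly in $y_2$. Odd reflection across a hyperplane on which a function vanishes preserves $W^{2,2}$. Convolution with radial mollifiers gives smooth approximations that are odd in $y_1$ and in $y_2$, and so vanish on both faces. In the other boundary charts, and for $u$, one reflection is enough.

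\textit{Proof of} (b). By \eqref{divform}, there is a unique weak solution $w\in W^{1,2}_0(\Omega)$ of $\oL w=F-\oL(Ru)\in L^2(\Omega)$. We must show that $w\in W^{2,2}(\Omega)$. Away from $\partial\Sigma$ this is standard. Near $\partial\Sigma$ we use the following result \cite[Theorem 3.2.1.2]{Grisvard}: if $Q$ is a bounded convex open set, the coefficients $a^{ij}$ are symmetric, Lipschitz and uniformly elliptic on $\overline Q$, and $\varphi\in W^{1,2}_0(Q)$ satisfies $\partial_i(a^{ij}\partial_j\varphi)\in L^2(Q)$, then $\varphi\in W^{2,2}(Q)$. We apply it to the box $Q=(0,\varepsilon)^2\times(-\varepsilon,\varepsilon)^{n-1}$, with $a^{ij}=\sqrt{\det\og}\,\og^{ij}$ and $\varphi=\eta w$, where $\eta$ is a cut-off function supported in the coordinate cube. Thus $f=Ru+w$ lies in $\mathcal X$. Continuous dependence on $(F,u)$ follows from the closed graph theorem. \qed

\end{document}
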